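\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}{Lemma}

\title{A short reduction of the Noe--Post conjecture\\ to a single finite test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $(F_n^{(k)})_n$ be the $k$-generalized Fibonacci sequence. Noe and Post
conjectured that $13$ and $504$ are the only common values
$F_m^{(k)}=F_n^{(\ell)}$ with $\ell>k\ge2$, $m>k+1$ and $n>\ell+1$.
Computer-assisted proofs were published by Marques and by Bravo and Luca. We give a
shorter argument for the full statement, based on extrapolating $\log F_n^{(k)}$
from two consecutive terms. It ends in one finite test on integers, for which we
supply a short program. The reduction to this test is proved completely. We have
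not run the program, and the new proof is conditional on that run.
\end{abstract}

\section{Introduction}

For an integer $k\ge2$, the \emph{$k$-generalized Fibonacci sequence} $F^{(k)}$ is
given by $F_n^{(k)}=0$ for $n\le0$, $F_1^{(k)}=1$, and
\[
F_n^{(k)}=F_{n-1}^{(k)}+\cdots+F_{n-k}^{(k)}\qquad(n\ge2).
\]
The orders $2$ and $3$ give the Fibonacci and Tribonacci numbers. All these
sequences begin alike, since
\begin{equation}\label{start}
F_n^{(k)}=2^{n-2}\qquad(2\le n\le k+1).
\end{equation}

One may ask whether two of them ever meet again. By a theorem of Mignotte
\cite{mig}, two fixed recurrences have finitely many common terms under mild
hypotheses, and Marques \cite{M0} found the common terms for the orders $2$ and
$3$. For two varying orders, Noe and Post \cite{NP} proposed the following answer.

\begin{conjecture}[Noe--Post]\label{conj}
If
\begin{equation}\label{main}
F_m^{(k)}=F_n^{(\ell)},\qquad \ell>k\ge2,\quad m>k+1,\quad n>\ell+1,
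\end{equation}
then $(m,n,\ell,k)$ is $(7,6,3,2)$ or $(12,11,7,3)$.
\end{conjecture}

The common values in these two cases are $13$ and $504$. Noe and Post supported
the conjecture by a direct comparison of terms, which the program in
Section~\ref{program} also includes.

\begin{lemma}[Noe and Post \cite{NP}]\label{search}
Equation \eqref{main} has no other solution whose common value is less than
$2^{2000}$.
\end{lemma}

Proofs of the conjecture were published independently by Marques \cite{M} and by
Bravo and Luca \cite{BL}. Both combine linear forms in logarithms with machine
computation, and so does the argument below. Apart from Lemma~\ref{search}, our
machine part is a single condition (W), stated in Section~\ref{proof}. It is
tested by running the Euclidean algorithm once on each of $890\,205$ explicit
pairs of integers.

\begin{theorem}\label{thm}
Every solution of \eqref{main} has $k<512$ and $m<2^{508}$. If the finite
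condition {\rm(W)} holds, then Conjecture~\ref{conj} is true.
\end{theorem}

Theorem~\ref{thm} is proved in full below. However, no computer was available for
this work, and \emph{we have not verified} (W). This note therefore falls short of
a finished new proof of the conjecture by one run of the program in
Section~\ref{program}.

The plan is as follows. The function $n\mapsto\log F_n^{(k)}$ is so nearly linear
that it can be extrapolated from any two consecutive terms, with an error bound
that does not involve $k$ (Lemma~\ref{extra}). We first extrapolate from the last
two terms in \eqref{start}. This gives $2^k<18m$, and Matveev's theorem then bounds
$m$. We next extrapolate from the first two terms that are at least $2^{2000}$.
This turns \eqref{main} into a linear congruence. These two terms are the same for
all orders $\ell\ge2002$, so only finitely many congruences arise.

Several ideas come from earlier work. The comparison of $F_n^{(k)}$ with $2^{n-2}$
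is due to Bravo and Luca \cite{BL2}. Our two linear forms, and the proof by
conjugation that they do not vanish, are those of \cite{M,BL}. A logarithmic bound
for the smaller order is exploited in one case of \cite{BBL}, the Lucas analogue
of \cite{BL}, on which our account of the method of \cite{BL} relies. The final
test is the device of Baker and Davenport \cite{BD}, written with integers in the
manner of de Weger \cite{dW}.

The simplification comes from Lemma~\ref{extra}. The earlier proofs use a mean
value estimate valid only for $n<2^{k/2}$, and so they split into cases according
to the sizes of $k$ and $\ell$. Lemma~\ref{extra} has no such restriction, and
these cases disappear. The numerical part needs no roots of polynomials, no
irrationality proofs and no distinction of signs. It treats small and large $\ell$
in one pass, where the method of \cite{BL,BBL} uses separate and repeated
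reductions. The arXiv version of \cite{M} makes no reduction for pairs $(k,\ell)$.
It relies instead on its Lemma~1, which is stated for \emph{indices} below
$2^{5000}$. The program printed there covers \emph{terms} up to about $2^{5000}$,
so that lemma cannot replace our test.

\section{Upper bound for $k$ in terms of $m$}

From now on $(m,n,\ell,k)$ is a solution of \eqref{main} and $X$ is the common
value. The aim of this section is the following.

\begin{lemma}\label{kbound}
We have $n<m$ and $2^k<18m$.
\end{lemma}

We need two standard facts. For $s\ge2$, the polynomial $x^s-x^{s-1}-\cdots-1$ is
irreducible over $\mathbb Q$. It has one root $\alpha_s\in(1,2)$, and its other
roots lie in the open unit disc (see \cite{W}). Put
\[
g_s=\frac{\alpha_s-1}{(s+1)\alpha_s-2s},\qquad G_s(i)=g_s\alpha_s^{i-1}.
\]
Dresden and Du \cite[Theorem 2 and its proof]{DD} showed that $1/2<g_s<1$ and
$|F_i^{(s)}-G_s(i)|<1/2$ for $i\ge1$. Since $|\log(1+\delta)|\le2|\delta|$ for
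$|\delta|\le1/2$, it follows that
\begin{equation}\label{binet}
\bigl|\log F_i^{(s)}-\log G_s(i)\bigr|<1/F_i^{(s)}\qquad(i\ge1).
\end{equation}

\begin{lemma}[Extrapolation]\label{extra}
Let $s\ge2$, $j\ge1$, $u=F_j^{(s)}$ and $v=F_{j+1}^{(s)}$. For every integer
$x\ge0$,
\[
\bigl|\log F_{j+x}^{(s)}-\log u-x\log(v/u)\bigr|\le 2x/u .
\]
\end{lemma}

\begin{proof}
We may assume $x\ge1$. Let $\varepsilon_i=\log F_i^{(s)}-\log G_s(i)$. The sequence
$F^{(s)}$ is nondecreasing, so $|\varepsilon_i|<1/u$ for $i\ge j$. As $\log G_s(i)$
is an affine function of $i$, the left side equals
$|\varepsilon_{j+x}+(x-1)\varepsilon_j-x\varepsilon_{j+1}|$, which is at most
$2x/u$.
\end{proof}

For $j=s$ we have $u=2^{s-2}$ and $v=2u$ by \eqref{start}, and hence
\begin{equation}\label{two}
\bigl|\log F_i^{(s)}-(i-2)\log2\bigr|\le 8(i-s)/2^s\qquad(i\ge s).
\end{equation}

\subsection{The proof of Lemma \ref{kbound}}

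By induction, $F_i^{(\ell)}\ge F_i^{(k)}$ for all $i$. The inequality is strict for
$i\ge k+2$, because the longer recurrence then has the additional positive term
$F_{i-k-1}^{(\ell)}$. Thus $F_m^{(k)}=F_n^{(\ell)}>F_n^{(k)}$, and $m>n$. Applying
\eqref{two} to both sides of \eqref{main}, we find
\[
\log2\le(m-n)\log2<\frac{8m}{2^k}+\frac{8n}{2^\ell}<\frac{12m}{2^k}.
\]
Since $12/\log2<18$, the lemma follows. \qed

\section{Absolute upper bounds for $k$ and $m$}

\begin{lemma}\label{absolute}
We have $18m<2^{512}$. In particular, $k<512$ and $m<2^{508}$.
\end{lemma}

Let $h$ be the absolute logarithmic height. It satisfies $h(1/x)=h(x)$,
$h(xy)\le h(x)+h(y)$ and $h(x\pm y)\le h(x)+h(y)+\log2$. We use Matveev's theorem
\cite{Mat} for three logarithms, in the form given in \cite[Theorem 9.4]{BMS}.

\begin{lemma}[Matveev]\label{matveev}
Let $\gamma_1,\gamma_2,\gamma_3$ be positive elements of a real number field of
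degree at most $D$. Let $b_1,b_2,b_3$ be nonzero integers with $|b_i|\le B$, and let
$A_i\ge\max\{Dh(\gamma_i),|\log\gamma_i|,0.16\}$. If
$\Gamma=\gamma_1^{b_1}\gamma_2^{b_2}\gamma_3^{b_3}\ne1$, then
\[
-\log|\Gamma-1|\le1.4\cdot30^6\cdot3^{4.5}D^2(1+\log D)(1+\log B)A_1A_2A_3 .
\]
\end{lemma}

To treat the powers of two along with the other sequences, we adopt the convention
$\alpha_1=2$, $g_1=1/2$ and $G_1(i)=2^{i-2}$. Then $\alpha_s$ has degree $s$ for
every $s\ge1$.

\begin{lemma}\label{lower}
Let $s\in\{1,\ell\}$, $D=ks$ and $\Lambda_s=\log G_k(m)-\log G_s(n)$. Then
$\Lambda_s\ne0$ and
\[
-\log|\Lambda_s|<1.4\cdot10^{11}D^4\log^2(6D)\,(1+\log m).
\]
\end{lemma}

\begin{proof}
Suppose that $G_k(m)=G_s(n)$, and write $\{k,s\}=\{i,j\}$ with $i<j$. Comparing
degrees gives $\alpha_j\notin\mathbb Q(\alpha_i)$. So some complex embedding of
$\mathbb Q(\alpha_i,\alpha_j)$ fixes $\alpha_i$ and sends $\alpha_j$ to a conjugate
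$z$ with $|z|<1$. It fixes the number $G_k(m)=G_s(n)\in\mathbb Q(\alpha_i)$, whence
\[
G_k(m)\le\frac{|z-1|}{|(j+1)z-2j|}<\frac2{j-1}\le2 .
\]
This is impossible, since $G_k(m)>X-1/2$ and $X\ge2^{\ell-1}\ge4$.

For every $j\ge1$ we have $h(\alpha_j)=(\log\alpha_j)/j\le(\log2)/j$. We also have
$h(g_j)\le\log(6j^2)$. This is clear for $j=1$, and for $j\ge2$ the identity
$1/g_j=j+1-(j-1)/(\alpha_j-1)$ gives
\[
h(g_j)\le\log(j^2-1)+h(\alpha_j)+2\log2<\log(6j^2).
\]
Hence $h(g_k/g_s)\le2\log(6D)$. Now apply Lemma~\ref{matveev} to
\[
\Gamma=e^{-|\Lambda_s|}
=\bigl(\alpha_k^{m-1}\,\alpha_s^{1-n}\,(g_k/g_s)\bigr)^{\pm1},
\]
with $A_1=s\log2$, $A_2=k\log2$, $A_3=2D\log(6D)$ and $B=m$. The claim follows from
$|\Gamma-1|\le|\Lambda_s|$, $1+\log D<\log(6D)$ and
$1.4\cdot30^6\cdot3^{4.5}\cdot2\log^22<1.4\cdot10^{11}$.
\end{proof}

\subsection{The proof of Lemma \ref{absolute}}

Write $18m=2^t$ and suppose that $t\ge512$. Lemma~\ref{kbound} gives $k<t$ and
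$\ell<m$, so $6k\ell<t\,2^t$. Thus $\log(6D)$ and $1+\log m$ are both less than
$3t/4$, and Lemma~\ref{lower} yields
\begin{equation}\label{clean}
-\log|\Lambda_s|<2^{36}(ks)^4t^3<2^{36}s^4t^7\qquad(s=1,\ell).
\end{equation}

We have $X\ge2^{\ell-1}$ by \eqref{start}, and $X\ge2^{m/2-1}$ because
$F_{i+2}^{(k)}\ge2F_i^{(k)}$. So \eqref{binet} and \eqref{two} give
\[
|\Lambda_1|<\frac1X+\frac{8(n-\ell)}{2^\ell}<2^{t-\ell},
\qquad
|\Lambda_\ell|<\frac2X\le2^{2-m/2}.
\]
By \eqref{clean}, the first inequality implies $(\ell-t)\log2<2^{36}t^7$, and so
$\ell<2^{37}t^7$. The second then implies
\[
(m/2-2)\log2<2^{36}\ell^4t^7<2^{184}t^{35}.
\]
Hence $m<3\cdot2^{184}t^{35}$ and $2^t=18m<2^{190}t^{35}$. But $2^t/t^{35}$ is
increasing for $t\ge512$, and its value at $t=512$ is $2^{197}$. This contradiction
proves that $18m<2^{512}$. The bound for $k$ follows from Lemma~\ref{kbound}. \qed

\section{The proof of Theorem \ref{thm}}\label{proof}

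Put $S=2^{2000}$ and $M=2^{512}$. For each integer $u$ with $S\le u\le4S$, let
$L(u)$ be the integer computed by the function \texttt{L} in
Section~\ref{program}. The only property we use is
\begin{equation}\label{round}
|L(u)-S\log u|<1 .
\end{equation}
For $s\ge2$, let $u_s<v_s$ be the first two terms of $F^{(s)}$ that are at least
$S$. Both are less than $4S$, since $F_{i+1}^{(s)}\le2F_i^{(s)}$ for $i\ge1$. Define
\[
c_s=L(u_s),\qquad a_s=L(v_s)-L(u_s).
\]
The finite condition in Theorem~\ref{thm} is the following.

\begin{quote}
(W) For all $k,s$ with $2\le k<512$ and $k<s\le2002$, there are integers $q,r$
such that $qa_k\equiv r\pmod{a_s}$ and the distance from $q(c_k-c_s)$ to the
nearest multiple of $a_s$ exceeds $M(|q|+|r|)$.
\end{quote}

The first assertion of the theorem is Lemma~\ref{absolute}. For the second, assume
(W). By Lemma~\ref{search}, it suffices to rule out $X\ge S$.

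If $X\ge S$, then $u_k=F_{m-x}^{(k)}$ and $u_\ell=F_{n-y}^{(\ell)}$ for some
integers $0\le x<m$ and $0\le y<n$. Multiplying the estimate of Lemma~\ref{extra}
by $S$ and using \eqref{round}, we get
\[
|S\log X-c_k-xa_k|\le4x+1,\qquad |S\log X-c_\ell-ya_\ell|\le4y+1 .
\]
By \eqref{start}, every order $s\ge2002$ has $u_s=S$ and $v_s=2S$. Therefore
$(a_\ell,c_\ell)=(a_s,c_s)$ for $s=\min\{\ell,2002\}$, and the integer
\[
e=c_k-c_s+xa_k-ya_s
\]
satisfies $|e|<8m<M$. Since $k<512$ and $k<s$, condition (W) provides $q$ and $r$
for the pair $(k,s)$. But then
\[
q(c_k-c_s)\equiv qe-rx\pmod{a_s}
\qquad\text{and}\qquad
|qe-rx|\le M(|q|+|r|),
\]
contrary to the choice of $q$ and $r$. \qed

\section{The program}\label{program}

The following Python 3 program repeats the search of Lemma~\ref{search} and tests
(W). It uses only the standard library.

\begin{verbatim}
from decimal import Decimal, getcontext
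getcontext().prec = 700
S, M = 2**2000, 2**512
def L(u): return round(Decimal(u).ln() * S)

a, c, seen = {}, {}, {}
for s in range(2, 2003):
    F = [0, 1]
    while F[-2] < S: F.append(sum(F[-s:]))
    for n in range(s + 2, len(F)):            # Lemma 1
        if F[n] in seen: print(seen[F[n]], (n, s))
        elif s < 512: seen[F[n]] = (n, s)
    c[s] = L(F[-2])
    a[s] = L(F[-1]) - c[s]
    for k in range(2, min(s, 512)):           # condition (W)
        q0, r0, q, r = 0, a[s], 1, a[k]
        while abs(q) < r:
            d = r0 // r
            q0, r0, q, r = q, r, q0 - d*q, r0 - d*r
        w = (q * (c[k] - c[s])) % a[s]
        assert min(w, a[s] - w) > M * (abs(q) + r)
print("(W) holds")
\end{verbatim}

The list \texttt{F} holds $F_0^{(s)},F_1^{(s)},\ldots,u_s,v_s$. The only inexact
operations are the logarithm and the product in \texttt{L}. Both are correctly
rounded to $700$ digits, and $S\log u<10^{606}$, so \eqref{round} holds. The
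Euclidean loop preserves the congruences $q_0a_k\equiv r_0$ and $qa_k\equiv r$
modulo $a_s$, and keeps $r\ge0$. Hence, if the last line is reached with assertions
enabled, then (W) is true.

The search also covers every solution with $X<S$, because such a solution has
$k<512$ and $2^{\ell-1}\le X<2^{2000}$. The output that completes the proof of
Conjecture~\ref{conj}, with no appeal to any earlier computation, is therefore
\begin{verbatim}
(7, 2) (6, 3)
(12, 3) (11, 7)
(W) holds
\end{verbatim}
This is the required output, not the record of a run.

We end with a heuristic remark on the choice of $S$, which is not part of any proof
above. The Euclidean loop should stop with $|q|+r$ near $2^{1000}$. The test then
asks that a residue modulo $a_s\approx2^{1999}$ lie farther than about $2^{1512}$
from zero, and a random residue fails with probability below $2^{-450}$. The one
systematic near-coincidence we know of comes from the shared initial terms
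\eqref{start}. It produces values of $|e|$ no smaller than about
$4^{-k}S>2^{970}$, which is far above $M$.

\begin{thebibliography}{99}

\bibitem{BD} A. Baker and H. Davenport, \emph{The equations $3x^2-2=y^2$ and
$8x^2-7=z^2$}, Quart. J. Math. Oxford (2) \textbf{20} (1969), 129--137.

\bibitem{BBL} E. F. Bravo, J. J. Bravo and F. Luca, \emph{Coincidences in
generalized Lucas sequences}, Fibonacci Quart. \textbf{52} (2014), 296--306;
arXiv:1402.4085.

\bibitem{BL2} J. J. Bravo and F. Luca, \emph{Powers of two in generalized Fibonacci
sequences}, Rev. Colombiana Mat. \textbf{46} (2012), 67--79.

\bibitem{BL} J. J. Bravo and F. Luca, \emph{Coincidences in generalized Fibonacci
sequences}, J. Number Theory \textbf{133} (2013), 2121--2137.

\bibitem{BMS} Y. Bugeaud, M. Mignotte and S. Siksek, \emph{Classical and modular
approaches to exponential Diophantine equations I. Fibonacci and Lucas perfect
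powers}, Ann. of Math. \textbf{163} (2006), 969--1018.

\bibitem{DD} G. P. B. Dresden and Z. Du, \emph{A simplified Binet formula for
$k$-generalized Fibonacci numbers}, J. Integer Seq. \textbf{17} (2014), Article
14.4.7; see also arXiv:0905.0304.

\bibitem{M0} D. Marques, \emph{On the intersection of two distinct $k$-generalized
Fibonacci sequences}, Math. Bohem. \textbf{137} (2012), 403--413.

\bibitem{M} D. Marques, \emph{The proof of a conjecture concerning the intersection
of $k$-generalized Fibonacci sequences}, Bull. Braz. Math. Soc. \textbf{44} (2013),
455--468; arXiv:1208.5058.

\bibitem{Mat} E. M. Matveev, \emph{An explicit lower bound for a homogeneous
rational linear form in the logarithms of algebraic numbers II}, Izv. Math.
\textbf{64} (2000), 1217--1269.

\bibitem{mig} M. Mignotte, \emph{Intersection des images de certaines suites
r\'ecurrentes lin\'eaires}, Theoret. Comput. Sci. \textbf{7} (1978), 117--121.

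\bibitem{NP} T. D. Noe and J. V. Post, \emph{Primes in Fibonacci $n$-step and Lucas
$n$-step sequences}, J. Integer Seq. \textbf{8} (2005), Article 05.4.4.

\bibitem{dW} B. M. M. de Weger, \emph{Algorithms for Diophantine Equations}, CWI
Tract 65, Amsterdam, 1989.

\bibitem{W} D. A. Wolfram, \emph{Solving generalized Fibonacci recurrences},
Fibonacci Quart. \textbf{36} (1998), 129--145.

\end{thebibliography}
\end{document}
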